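\documentclass[a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title[Acyclic quivers of finite mutation type]
{A short proof of the Buan--Reiten theorem on acyclic quivers of finite mutation type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The cluster algebras of Fomin and Zelevinsky \cite{fz} are built by repeating an
operation called mutation. In the skew-symmetric case it acts on finite quivers
without loops or $2$-cycles, and the quivers that can be reached from a given one
form its mutation class.

Buan and Reiten \cite{br} proved that a connected acyclic quiver has a finite
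mutation class exactly when it is Dynkin, is extended Dynkin, or has at most two
vertices. In this note we give a short proof of their theorem. It uses only the
basic properties of Dynkin and extended Dynkin graphs, the Euler form, and long
exact sequences in the derived category of a path algebra.

The original proof depends on the realization of mutation in cluster categories
\cite{bmr}, on tilting and Auslander--Reiten theory, and on the growth of
preprojective modules. Seven, who had obtained one implication earlier, gave a
combinatorial proof in \cite{s1}. It also covers skew-symmetrizable matrices, and
goes through a description of the extended Dynkin mutation classes involving eight
series of excluded subdiagrams. The theorem can also be deduced from the
computer-assisted classification in \cite{fst}. The most direct known route to
finiteness is to bound the number of arrows by a positive semidefinite quasi-Cartan
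companion, see \cite{bgz,flst}. That such companions exist throughout the mutation
class follows from the description of $c$-vectors by Speyer and Thomas \cite{st},
see also \cite{s2}.

We use the same bound, and obtain it from the mutation of two-term simple-minded
collections. This construction is well known \cite{ky,by}, and its connection with
quiver mutation for all acyclic quivers is in the work of King and Qiu \cite{kq}.
Our simplification is that, when the quadratic form is semidefinite, everything
needed follows from the construction itself and two short computations with the form.

For the converse we keep the idea from \cite{br} of iterating the Coxeter
transformation of a representation-infinite subquiver next to one further vertex.
Such configurations are also studied, by means of laminations, in \cite{ft}.
Here no modules or growth estimates are needed. A single linear function of the
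matrix entries, modelled on the defect, never decreases and at some point
increases, so the mutations cannot return to their starting point.

\section{Background}

We fix notation and state the standard facts that will be used.

A quiver $Q$ on the vertices $1,\dots,n$, without loops or $2$-cycles, is identified
with the skew-symmetric matrix $B=(b_{ij})$, where $b_{ij}$ is the number of arrows
$i\to j$ minus the number of arrows $j\to i$. Put $[x]_+=\max(x,0)$. The
\emph{mutation} $\mu_k(B)=(b'_{ij})$ is given by
\begin{equation}\label{mut}
b'_{ij}=\begin{cases}
-b_{ij} & \text{if } k\in\{i,j\},\\
b_{ij}+[b_{ik}]_+\,b_{kj}+b_{ik}\,[b_{jk}]_+ & \text{otherwise.}
\end{cases}
\end{equation}
The second expression equals $b_{ij}+\frac12(|b_{ik}|b_{kj}+b_{ik}|b_{kj}|)$, as in
\cite{fz}. Mutation is an involution, and $\mu_k(-B)=-\mu_k(B)$. A quiver has at most
$n!$ labellings, so for questions of finiteness it makes no difference whether we
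count matrices or isomorphism classes of quivers.

Now let $Q$ be \emph{acyclic}, that is, without oriented cycles. For $x,y\in\Z^n$ put
\[
\langle x,y\rangle=\sum_i x_iy_i-\sum_{\text{arrows } i\to j}x_iy_j,\qquad
(x,y)=\langle x,y\rangle+\langle y,x\rangle,\qquad q(x)=\langle x,x\rangle .
\]
The \emph{Euler form} $\langle-,-\rangle$ is nondegenerate, since its matrix is
unitriangular for a suitable numbering of the vertices. We call $Q$ Dynkin or
extended Dynkin if its underlying graph is. For the following see
\cite[Chapter VII]{ass}.

\begin{prop}\label{graphs}
\begin{itemize}
\item[(a)] If $Q$ is Dynkin or extended Dynkin, then $q(x)\ge0$ for all $x$.
\item[(b)] If $Q$ is extended Dynkin, there are positive integers $\delta_i$ such that
$\sum_j|b_{ij}|\delta_j=2\delta_i$ for all $i$.
\item[(c)] A finite tree which is not Dynkin has an extended Dynkin subgraph.
\end{itemize}
\end{prop}

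Let $K$ be an algebraically closed field. By a \emph{module} we mean a finite
dimensional representation of $Q$ over $K$, and $\D$ denotes the bounded derived
category of modules. We write $\Hom^m(X,Y)=\Hom_{\D}(X,Y[m])$. The class of $X$ in
the Grothendieck group $\Z^n$ is denoted by $[X]$, the simple modules giving the
standard basis. We omit the brackets inside the three forms above. For the following
see \cite{h}.

\begin{prop}\label{derived}
\begin{itemize}
\item[(a)] If $M$ and $N$ are modules, then $\Hom^m(M,N)=0$ for $m\ne0,1$.
\item[(b)] Each indecomposable object of $\D$ is isomorphic to $M[t]$ for a module $M$
and an integer $t$.
\item[(c)] We have $\langle X,Y\rangle=\sum_m(-1)^m\dim\Hom^m(X,Y)$ for all $X,Y$ in $\D$.
\end{itemize}
\end{prop}

The last group of facts plays no part in the proof of the main theorem. It serves
only to translate that theorem into a statement on cluster-tilted algebras, that is,
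endomorphism algebras of basic cluster-tilting objects in the cluster category of
$KQ$. Part (a) is from \cite{bmr}, part (b) is \cite[Theorem 2.3]{birs}, and part (c)
is classical \cite{r}.

\begin{thm}\label{dictionary}
Let $Q$ be connected and acyclic.
\begin{itemize}
\item[(a)] Up to isomorphism, the quivers of the cluster-tilted algebras of $KQ$ are
the members of the mutation class of $Q$.
\item[(b)] Cluster-tilted algebras with isomorphic quivers are isomorphic.
\item[(c)] $KQ$ is of finite or tame representation type if and only if $Q$ is Dynkin
or extended Dynkin.
\end{itemize}
\end{thm}

\section{Main result}

We first prove the theorem on mutation classes, and then deduce the form it takes
for cluster-tilted algebras.

\begin{thm}[Buan--Reiten]\label{main}
For a finite connected acyclic quiver $Q$ the following are equivalent.
\begin{itemize}
\item[(a)] $Q$ has a finite mutation class.
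\item[(b)] $Q$ is Dynkin, is extended Dynkin, or has at most two vertices.
\end{itemize}
\end{thm}

\begin{proof}
(b) implies (a): If $n\le2$, mutation only changes the sign of the matrix. By
Proposition \ref{graphs}(a) we may therefore assume that $q\ge0$.

Call a sequence $S=(S_1,\dots,S_n)$ of objects of $\D$ a \emph{collection} if
\begin{itemize}
\item[(C1)] each $S_i$ is a module or a \emph{shifted module} $M[1]$;
\item[(C2)] $\Hom^m(S_i,S_j)=0$ for all $m\le0$ and all $i,j$, except that
$\Hom^0(S_i,S_i)=K$;
\item[(C3)] the classes $[S_i]$ form a basis of $\Z^n$.
\end{itemize}
Let $B(S)$ be the matrix with entries
$b_{ij}=\langle S_j,S_i\rangle-\langle S_i,S_j\rangle$. The simple modules form a
collection whose matrix is that of $Q$. We shall prove, for every collection $S$ and
every $k$, that
\[
|b_{jk}|\le2 \text{ for all } j,\quad\text{and}\quad
\mu_k(B(S))=B(S')\text{ for some collection } S'. \tag{$*$}
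\]
It follows that all matrices in the mutation class of $Q$ have entries between $-2$
and $2$, which gives (a).

The duality $X\mapsto\Hom_K(X,K)[1]$ takes collections for $Q$ to collections for
$Q^{\op}$ and back. It interchanges modules and shifted modules, and changes the sign
of $B(S)$. So we may assume that $S_k$ is a module. For $j\ne k$ put
\[
a_j=\dim\Hom^1(S_j,S_k),\quad r_j=\dim\Hom^2(S_j,S_k),\quad s_j=\dim\Hom^1(S_k,S_j).
\]
By (C1), (C2) and Proposition \ref{derived}(a), all other spaces $\Hom^m$ between
$S_j$ and $S_k$ vanish. Moreover $r_j=0$ if $S_j$ is a module, and $s_j=0$ if $S_j$
is a shifted module. Thus
\begin{equation}\label{euler}
\langle S_j,S_k\rangle=r_j-a_j,\qquad \langle S_k,S_j\rangle=-s_j,\qquad r_js_j=0 .
\end{equation}

\begin{lem}\label{rigid}
Every member $X$ of a collection satisfies $q(X)=1$ and $\Hom^1(X,X)=0$.
\end{lem}

\begin{proof}
By the duality it is enough to treat a member $S_k$ which is a module. Since
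$0\le q(S_k)=1-\dim\Hom^1(S_k,S_k)$, we only have to exclude $q(S_k)=0$. In that case
$[S_k]$ lies in the radical of the semidefinite form $(-,-)$, so $r_j=a_j+s_j$ for all
$j\ne k$. As $r_js_j=0$, this forces $s_j=0$. Hence $\langle S_k,S_j\rangle=0$ for all
$j$, including $j=k$. This contradicts (C3), because the Euler form is nondegenerate.
\end{proof}

Put $S'_k=S_k[1]$. For $j\ne k$ define $S'_j$ by a triangle
\begin{equation}\label{triangle}
S_k^{a_j}\longrightarrow S'_j\longrightarrow S_j\longrightarrow S_k[1]^{a_j},
\end{equation}
where the components of the last map form a basis of $\Hom^1(S_j,S_k)$. Then
\begin{equation}\label{classes}
[S'_k]=-[S_k],\qquad [S'_j]=[S_j]+a_j[S_k].
\end{equation}

\begin{lem}\label{tilt}
The sequence $S'$ is a collection.
\end{lem}

\begin{proof}
Condition (C3) follows from \eqref{classes}. Let $i,j\neq k$, possibly with $i=j$.
Apply $\Hom(-,S_k)$ to \eqref{triangle}. For $t\le1$, the spaces
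$\Hom^t(S_k^{a_j},S_k)$ and $\Hom^t(S_j,S_k)$ vanish by (C2) and Lemma \ref{rigid},
except for $\Hom^0(S_k^{a_j},S_k)$ and $\Hom^1(S_j,S_k)$. The connecting map between
these two is bijective by construction. Hence
\begin{equation}\label{vanish}
\Hom^t(S'_j,S_k)=0\quad\text{for } t\le1 .
\end{equation}
Now let $m\le0$. Then $\Hom^m(S'_j,S'_k)=0$ by \eqref{vanish}. Also
$\Hom^m(S'_k,S'_j)=\Hom^{m-1}(S_k,S'_j)=0$ by \eqref{triangle} and (C2). Finally, the
triangles for $j$ and for $i$ give
\[
\Hom^m(S'_i,S'_j)\simeq\Hom^m(S'_i,S_j)\simeq\Hom^m(S_i,S_j),
\]
first by \eqref{vanish} for $S'_i$, and then because $\Hom^t(S_k,S_j)=0$ for $t\le0$.
Since $S'_k$ is a shift of $S_k$, this proves (C2).

In particular $S'_j$ is indecomposable. By \eqref{triangle} it has cohomology only in
degrees $-1$ and $0$, so (C1) follows from Proposition \ref{derived}(b).
\end{proof}

Applying Lemma \ref{rigid} to both $S$ and $S'$, we get from \eqref{euler} and
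\eqref{classes} that
\[
1=q(S'_j)=1+a_j^2+a_j(r_j-a_j-s_j)=1+a_j(r_j-s_j).
\]
Since also $r_js_j=0$, at most one of the numbers $a_j,r_j,s_j$ is nonzero. Now
$b_{jk}=a_j-r_j-s_j$ and $(S_j,S_k)=r_j-a_j-s_j$, and therefore
\[
|b_{jk}|=|(S_j,S_k)|\qquad\text{and}\qquad [b_{jk}]_+=a_j .
\]
The first equality gives $|b_{jk}|\le2$, because
$2\pm(S_j,S_k)=q([S_j]\pm[S_k])\ge0$. By \eqref{classes} and bilinearity, the entries
of $B(S')$ are $b'_{jk}=-b_{jk}$ and $b'_{ij}=b_{ij}+a_ib_{kj}+b_{ik}a_j$ for
$i,j\ne k$. By the second equality, this is \eqref{mut}. So $(*)$ holds.

\medskip
\noindent (a) implies (b): We use the following criterion.

\begin{lem}\label{monotone}
Let $R$ be a set of vertices of an acyclic quiver $Q$ with matrix $B$, and let
$e\notin R$ be a neighbour of some vertex in $R$. Assume there are positive numbers
$\delta_i$, for $i\in R$, such that
\[
\sum_{j\in R}|b_{ij}|\delta_j\ge2\delta_i\qquad\text{for all } i\in R .
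\]
Then $Q$ has an infinite mutation class.
\end{lem}

\begin{proof}
Replacing $Q$ by $Q^{\op}$ if necessary, we may assume that some arrow goes from $R$
to $e$. Number the vertices so that all arrows go from smaller to larger numbers. Let
$c$ be the operation of mutating once at each vertex of $R$, in increasing order. We
apply $c$ repeatedly, and follow the quantity
\[
\varphi=\sum_{j\in R}\delta_j\,b_{ej}
\]
through the individual mutations.

Suppose $k$ is a source of the full subquiver on $R$, so that $[b_{jk}]_+=0$ for all
$j\in R$. By \eqref{mut}, the only effect of $\mu_k$ on this subquiver is to reverse
the arrows at $k$, and
\begin{equation}\label{row}
b'_{ek}=-b_{ek},\qquad b'_{ej}=b_{ej}+[b_{ek}]_+|b_{kj}|\quad\text{for } j\in R\setminus\{k\}.
\end{equation}
By induction, each of our mutations takes place at such a source, the numbers
$|b_{ij}|$ with $i,j\in R$ never change, and $c$ restores the subquiver on $R$. By
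\eqref{row}, the mutation at $k$ changes $\varphi$ by
\[
-2\delta_kb_{ek}+[b_{ek}]_+\sum_{j\in R}|b_{kj}|\delta_j
\ \ge\ 2\delta_k\bigl([b_{ek}]_+-b_{ek}\bigr)\ =\ 2\delta_k[b_{ke}]_+ .
\]
So $\varphi$ never decreases, and it increases whenever $b_{ke}>0$.

This does happen during the first application of $c$. Indeed, let $k$ be the smallest
vertex of $R$ with an arrow to $e$ in $Q$. If $i\in R$ and $i<k$, then $i<e$, so
$b_{ei}=0$. By \eqref{row}, the mutations at these vertices $i$ leave $b_{ej}$
unchanged for all $j\in R$. Hence $b_{ke}>0$ still holds when we first mutate at $k$.

It follows that $c^t(B)\ne B$ for all $t\ge1$. Since $c$ is invertible, the matrices
$c^t(B)$ are pairwise distinct.
\end{proof}

Assume that $n\ge3$ and that $Q$ is neither Dynkin nor extended Dynkin. If two
vertices are joined by more than one arrow, let $R$ consist of these two, and take
$\delta=(1,1)$. Otherwise the underlying graph has a full extended Dynkin subgraph:
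take a shortest cycle if there is a cycle, and use Proposition \ref{graphs}(c) if
there is none. Let $R$ be the vertex set of this subgraph, and take $\delta$ from
Proposition \ref{graphs}(b). In both cases our assumptions show that $R$ is a proper
subset of the vertices. As $Q$ is connected, $R$ has a neighbour $e\notin R$, and the
mutation class is infinite by Lemma \ref{monotone}.
\end{proof}

Thus the theorem decides when a connected acyclic cluster algebra has finitely many
exchange matrices. We also recover the version for algebras given in \cite{br}.

\begin{cor}
Let $Q$ be a finite connected acyclic quiver and $H=KQ$. The following are equivalent.
\begin{itemize}
\item[(a)] The cluster-tilted algebras of $H$ fall into finitely many isomorphism classes.
\item[(b)] Their quivers fall into finitely many isomorphism classes.
\item[(c)] $H$ has finite or tame representation type, or $Q$ has at most two vertices.
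\end{itemize}
\end{cor}

\begin{proof}
Conditions (a) and (b) are equivalent by Theorem \ref{dictionary}(b). By parts (a) and
(c) of that theorem, conditions (b) and (c) are the two conditions of
Theorem \ref{main}.
\end{proof}

\end{document}
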